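# Minimum time for entangling the motion of trapped ions through a quantized field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a cavity mode can turn coherent states of $N$ separately trapped ions into a motional nonlocal mesoscopic state (NLMS) when the coupling conserves phonon numbers. For small Lamb-Dicke parameter and large amplitude the problem has a sharp threshold time, which we obtain exactly. Just above it, control of the detunings gives the NLMS with fidelity and probability arbitrarily close to one, even for oscillations larger than the optical wavelength. Below it, postselection exceeds the fidelity of a product state only with exponentially small probability. The threshold decreases with the size of the cluster, as $1/N$ in the dispersive regime and as $1/\sqrt N$ when resonance is allowed. We also find the optimal success probability for an arbitrary initial state of the field.

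## I. INTRODUCTION

Quantum information can be stored in two-level systems or in oscillators, and many protocols use the former to entangle the latter. Entangled coherent states are a standard goal, with applications in communication, metrology and tests of nonlocality [1]. Ions trapped inside a cavity [2] are a natural setting for producing them, because the standing wave makes the ion-field coupling depend on the vibrational energy. This dependence can split the coherent state of one ion into two components [3]. Semião and Furuya [4] combined it with the cavity-induced dipole-dipole coupling [5] to generate a nonlocal mesoscopic state (NLMS) of two ions in different traps. Their protocol is restricted to two ions in the Lamb-Dicke regime. It takes a time $t_I=\pi\Delta/(2\eta^2g^2)$, where $g$ is the coupling, $\Delta$ the detuning and $\eta$ the Lamb-Dicke parameter.

Multimode entangled coherent states have also been proposed for the normal modes of a common trap [6,7]. In microwave cavities they have been realized for two and three oscillators [8,9]. Less is known about the time they require when the coupling conserves the number of quanta. In that case the preparation amounts to a parity measurement [10]. Zeytinoğlu [11] obtained generalized parity measurements in a time independent of system size, assuming a qubit coupled linearly to the total excitation number. Ryan *et al.* [12] recently bounded the duration of a single-mode parity measurement, using the time needed to distinguish neighboring Fock states [13]. Their numerically optimized phase-preserving sequences stay above that bound. Such pairwise arguments do not settle the problem for several modes, where they can miss a factor $\sqrt N$. They also leave open what can be gained by postselection, which is able to shift a wave packet beyond its normal range [14].

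Here we solve this problem for the Hamiltonians of Ref. [4]. We extend NLMS generation to any number of ions and to amplitudes outside the Lamb-Dicke regime, and we prove that the resulting protocol has the minimum duration. For even $N$, the dispersive interaction entangles all $N$ ions in a time $4t_I/(N+2)$ to leading order, so a large cluster is entangled faster than a pair. Section II introduces the model and states the result. Section III constructs the protocol. Section IV proves the matching speed limit and examines three cases of physical interest. Section V contains our conclusions.

## II. MODEL

Consider $N\ge2$ identical two-level ions, each trapped at an antinode of a cavity mode $\hat b$. When the trap frequency exceeds all other rates, only the terms that conserve the phonon numbers $\hat n_j$ are retained [4]. In a frame rotating at the trap and cavity frequencies ($\hbar=1$),

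$$
\hat H(t)=g\sum_j f(\hat n_j)(\hat\sigma_j^+\hat b+\hat\sigma_j^-\hat b^\dagger)+\sum_j\delta_j(t)\,\hat\sigma_j^+\hat\sigma_j^- ,
\tag{1}
$$

where $f(n)=e^{-\eta^2/2}L_n(\eta^2)$ and $L_n$ is a Laguerre polynomial. The detunings $\delta_j(t)$ are our only controls. For an empty cavity and a large common detuning $\Delta$, elimination of the field gives

$$
\hat H(t)=\chi\sum_{j,l}f(\hat n_j)f(\hat n_l)\,\hat\sigma_j^+\hat\sigma_l^-+\sum_j\delta_j(t)\,\hat\sigma_j^+\hat\sigma_j^- ,\qquad \chi=\frac{g^2}{\Delta}>0,
\tag{2}
$$

where the $\delta_j$ are now offsets from $\Delta$. The terms with $j=l$ are the Stark shifts, and the others are the dipole-dipole couplings. We take (1) and (2) as the definitions of two lossless models, called the *carrier* and the *dispersive* model.

We refer to the internal levels and the field together as the register. Its excitation number $K=\hat b^\dagger\hat b+\sum_j\hat\sigma_j^+\hat\sigma_j^-$ is conserved, and each value of $K$ defines a finite-dimensional sector. We take $K\ge1$, and $K\le N/2$ in the dispersive model. On a Fock state of the motion, the interaction in (1) or (2) becomes a register matrix $\mathcal H(F)$, polynomial in the numbers $F_j=f(n_j)$.

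A protocol starts with every ion in the coherent state $|\alpha\rangle$, varies the detunings during a time $T$, and measures the internal levels. Its target is an NLMS

$$
|\Psi\rangle\propto|\boldsymbol\beta\rangle+e^{i\varphi}|-\boldsymbol\beta\rangle,\qquad
|\pm\boldsymbol\beta\rangle=\bigotimes_{j=1}^N|\pm\alpha e^{-i\theta_j}\rangle .
\tag{3}
$$

For $N=2$, $\theta_1=\theta_2$ and $\varphi=0,\pi$, these are the states $|\Psi_+\rangle$ and $|\Phi_+\rangle$ of Ref. [4], up to corrections exponentially small in $\bar n=|\alpha|^2$. Let $p_o$ be the probability of an outcome $o$. Let $\mathcal F_o$ be the fidelity of the corresponding motional state with (3), maximized over $\theta$ and $\varphi$. A product state already reaches $\mathcal F=1/2$.

We keep $N$ fixed and work in the limit

$$
\eta\to0,\qquad \bar n\to\infty,\qquad 2\eta|\alpha|\to x<\infty .
\tag{4}
$$

Here $x$ is the oscillation amplitude multiplied by the optical wave number, and the Lamb-Dicke regime is the case $x=0$. We allow every $x$ at which the Bessel functions $J_0(x)$ and $2J_1(x)/x$ are nonzero. All statements hold sufficiently far along (4). The symbols $C$ and $c$ denote positive constants independent of $\eta$ and $\alpha$.

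We will need $f$ at complex arguments. Write

$$
f(z)=e^{-\eta^2/2}\sum_{l\ge0}\frac{(-\eta^2)^l}{(l!)^2}\,z(z-1)\cdots(z-l+1).
$$

In the series for $[f(\bar nw)-f(0)]/(\eta^2\bar n)$, the $l$th term is bounded by $(\eta^2\bar n)^{l-1}(|w|+1)^l/l!$. We may therefore take the limit term by term and differentiate. Locally uniformly in $w$,

$$
f(\bar nw)\to J_0(x\sqrt w),\qquad
\frac{f'(\bar nw)}{\eta^2}\to-\frac{2J_1(x\sqrt w)}{x\sqrt w}.
\tag{5}
$$

Put $\bar f=f(\bar n)$, $f_0=J_0(x)$ and $v=|f'(\bar n)|$. Then $\bar f\to f_0$, and Cauchy's estimates give

$$
f^{(k)}(z)=O(v/\bar n^{k-1})\qquad (k=1,2,3;\ |z-\bar n|\le\bar n).
\tag{6}
$$

The quantities $v\bar n$ and $\bar nf''(\bar n)/v$ have finite limits, both zero when $x=0$. In particular $\mu\equiv v|\alpha|\to0$.

The angular velocity of ion $j$ in phase space is the register operator $\hat W_j=\partial\mathcal H(f(n))/\partial n_j$, evaluated at $n_1=\dots=n_N=\bar n$. In the two models,

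$$
\hat W_j=gf'(\bar n)(\hat\sigma_j^+\hat b+\hat\sigma_j^-\hat b^\dagger),\qquad
\hat W_j=\chi\bar ff'(\bar n)(\hat\sigma_j^+\hat S^-+\hat S^+\hat\sigma_j^-),
\tag{7}
$$

with $\hat S^\pm=\sum_j\hat\sigma_j^\pm$. Let $\Lambda_K$ be the spread of $\sum_j\hat W_j$ in sector $K$, that is, its largest minus its smallest eigenvalue.

In the carrier model, $\hat V=\sum_j(\hat\sigma_j^+\hat b+\hat\sigma_j^-\hat b^\dagger)$ is an irreducible nonnegative matrix in each sector. By the Perron-Frobenius theorem, its largest eigenvalue $E_K$ is simple and has a permutation-symmetric eigenvector $|+\rangle$. Hence $E_K$ is the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries

$$
\sqrt{(l+1)(N-l)(K-l)},\qquad 0\le l<\min(N,K).
\tag{8}
$$

It increases without bound with $K$. The photon parity anticommutes with $\hat V$, so $|-\rangle=(-1)^{\hat b^\dagger\hat b}|+\rangle$ has the smallest eigenvalue, $-E_K$. Thus $\Lambda_K=2gvE_K$.

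In the dispersive model, $\sum_j\hat W_j$ is proportional to $\hat S^+\hat S^-$. The largest eigenvalue of this operator, $K(N-K+1)$, is simple and belongs to the symmetric Dicke state $|+\rangle$. The smallest is zero and belongs to any dark state $|-\rangle$, defined by $\hat S^-|-\rangle=0$. Such states exist for $K\le N/2$. Thus $\Lambda_K=2\chi|\bar f|vK(N-K+1)$.

Our result concerns the time

$$
T_K=\frac{\pi N}{\Lambda_K}=
\begin{cases}
\dfrac{\pi N}{2gvE_K}&\text{(carrier)},\\[3mm]
\dfrac{\pi N}{2\chi|\bar f|v\,K(N-K+1)}&\text{(dispersive)}.
\end{cases}
\tag{9}
$$

It has two parts.

**(i)** Let $\varepsilon>0$, and let the register start in any pure state of sector $K$. There are piecewise constant detunings, bounded uniformly in $\eta$ and $\alpha$, of duration $T\le T_K(1+C_\varepsilon/|\alpha|)$ with the following property. Two outcomes, of total probability at least $1-\varepsilon$, herald the states (3) with $\varphi=0$ and $\varphi=\pi$, each with fidelity at least $1-\varepsilon$.

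**(ii)** For any detunings, any initial register state in sector $K$ and any $T\le T_K$, every outcome satisfies

$$
p_o\left(\mathcal F_o-\tfrac12\right)\le C\exp\!\left[-c\,\bar n\left(1-T/T_K\right)^2\right].
\tag{10}
$$

For any required fidelity in $(1/2,1)$ and total success probability in $(0,1)$, the minimum time is therefore $T_K[1+O(1/|\alpha|)]$.

## III. NLMS GENERATION PROTOCOL

We now prove (i). As in optimal Hamiltonian discrimination [13], the register is placed in a superposition of the extreme eigenvectors $|\pm\rangle$, which rotate the motion at different rates. We must show that this superposition can be prepared and read in a negligible time. We must also remove the distortion caused by the nonlinearity of $f$.

Write $y_j=(n_j-\bar n)/|\alpha|$. By Chebyshev's inequality, the initial state has weight at most $N/R^2$ outside the window $|y_j|\le R$. We fix a large $R$, and all estimates in this section are uniform in that window. There $f(n_j)=\bar f+O(\mu)\to f_0$.

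In the carrier model we treat any finite set of sectors at once, for later use. Different sectors do not interfere in the final measurement. We therefore ignore phases that depend only on $K$.

**A) Fast operations.** We first show that, at $F_j=f_0$, the detunings can generate an independently chosen unitary in each sector. Related controllability results for atoms in a cavity are found in Ref. [15]. A right-invariant control system on a compact connected Lie group reaches every element with piecewise constant controls if its drift and controls generate the Lie algebra [16]. It thus suffices to show that the complex Lie algebra generated by $\mathcal H$ and the $\hat\sigma_j^z$ contains all traceless matrices on each sector separately.

In the carrier model, commutators with the $\hat\sigma_j^z$ isolate each $\hat\sigma_j^+\hat b$ and its adjoint. With $\hat m=\hat b^\dagger\hat b$,

$$
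[\hat\sigma_j^+\hat b,\hat\sigma_j^-\hat b^\dagger]=\hat\sigma_j^z\hat m+\hat\sigma_j^+\hat\sigma_j^- ,
$$

so the algebra is invariant under commutation with every $\hat\sigma_l^z\hat m$. Consider the single transition in $\hat\sigma_j^+\hat b$ that starts with $m$ photons and with values $s_l=\pm1$ of $\hat\sigma_l^z$ for the other ions. Commutation with $\hat\sigma_j^z\hat m$ multiplies it by $2m-1$. Commutation with $\hat\sigma_l^z\hat m$, $l\ne j$, multiplies it by $-s_l$. These numbers identify the transition and its sector, so polynomials in these commutation maps isolate it.

In the dispersive model, commutators with the $\hat\sigma_j^z$ isolate each $\hat\sigma_j^+\hat\sigma_l^-$ with $j\ne l$. For distinct $j,k,l$,

$$
[\hat\sigma_j^+\hat\sigma_k^-,\hat\sigma_k^+\hat\sigma_l^-]=-\hat\sigma_k^z\hat\sigma_j^+\hat\sigma_l^- .
$$

By induction we obtain $\hat\sigma_j^+\hat\sigma_l^-$ multiplied by any product of the $\hat\sigma^z$ of other ions. Linear combinations again isolate single transitions.

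In both models these transitions connect all basis states of a sector, so they generate all its traceless matrices. By compactness, a finite list of control sequences approximates every unitary to any given accuracy. Their durations and amplitudes do not depend on $\eta$ or $\alpha$. Using the true couplings $f(n_j)$ in place of $f_0$ adds an error $o(1)$. We call these sequences fast operations.

**B) Quadratic phases.** Let $\hat\tau_x,\hat\tau_y,\hat\tau_z$ be Pauli operators on a two-dimensional subspace of one sector, extended by zero elsewhere. We show that, for any real quadratic form $Q$, the operator

$$
\exp[-iQ(y)\hat\tau_z]
\tag{11}
$$

can be approximated to any fixed accuracy in a time $O(1/\mu)$. In the dispersive model we allow an extra factor $\exp(-i\gamma\sum_jy_j)$ with bounded $\gamma$. This factor only rotates all modes by the known angle $\gamma/|\alpha|$.

Choose constant detunings for which the spectrum at $F_j=f_0$ is nondegenerate in each sector. The eigenvalues $e_k(F)$ are then analytic, and

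$$
e_k(f(n))=e_k(\bar f)+\mu\,\ell_k(y)+o(\mu),\qquad
\ell_k(y)=\operatorname{sgn}f'(\bar n)\;y\cdot\nabla e_k(f_0).
$$

The eigenvectors converge to those at $f_0$. Wait a time $a/\mu$ and remove the constant phases by a fast operation. The result is $\operatorname{diag}(e^{-ia\ell_k(y)})+o(1)$. Further fast operations place these phases on any basis of the sector, in any order.

Apply this operation once for every combination of cyclic shifts of the levels in the sectors. The product is a scalar in each sector, with a phase proportional to the derivative of $\operatorname{Tr}\mathcal H$. That phase vanishes in the carrier model and is a multiple of $\sum_jy_j$ in the dispersive model. Now replace the unshifted factor by one in which two levels $k,k'$ of the chosen sector are interchanged. Up to the same scalars, the product becomes

$$
\exp[ia(\ell_k-\ell_{k'})\hat\tau_z].
\tag{12}
$$

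A different choice of basis replaces $\hat\tau_z$ by any of $\pm\hat\tau_x,\pm\hat\tau_y,\pm\hat\tau_z$.

We next check that the differences $\ell_k-\ell_{k'}$ span all linear forms. Take $\delta_j=2^jD$. For large $D$ the spectrum is nondegenerate, and its levels are labeled by the sets of excited ions. In the carrier model, second-order perturbation theory gives

$$
e_{\{j\}}-e_\varnothing=\delta_j+g^2\Big[(2K-1)\frac{F_j^2}{\delta_j}+\sum_l\frac{F_l^2}{\delta_l}\Big]+O(D^{-2}).
$$

The leading Jacobian with respect to $F$ is $2g^2f_0[(2K-1)\mathbb 1+\mathbf 1\mathbf 1^{\mathsf T}]\operatorname{diag}(1/\delta_l)$, where $\mathbf 1=(1,\dots,1)^{\mathsf T}$. It is invertible, as required.

In the dispersive model, the level of a set $A$ is $\sum_{j\in A}(\delta_j+\chi F_j^2)+O(1/D)$. The differences give forms arbitrarily close to nonzero multiples of $y_j-y_l$, so one direction is missing. The discriminant of the spectrum is a nonzero polynomial in $D$, and hence the spectrum is also nondegenerate for small $D\ne0$. As $D\to0$, the derivative along $\mathbf 1$ of the spacing between the extreme levels tends to $2\chi f_0K(N-K+1)\neq0$. This supplies the missing direction.

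We can therefore approximate $\exp(-iay_j\hat\tau_x)$ and $\exp(-iay_l\hat\tau_y)$ for every real $a$ and all $j,l$. Products of the variables follow from the commutator construction of ensemble control [17]. With $X=ay_j\hat\tau_x/\sqrt M$ and $Y=y_l\hat\tau_y/\sqrt M$,

$$
\left(e^{-iX}e^{-iY}e^{iX}e^{iY}\right)^M=\exp(-2ia\,y_jy_l\hat\tau_z)+O(M^{-1/2}).
\tag{13}
$$

Multiplying such factors gives (11). We fix $M$ first and then the accuracy of the finitely many fast operations. The total duration is $O(1/\mu)$.

**C) Splitting and readout.** Set all $\delta_j=0$. Let $e_\pm(F)$ be the eigenvalues of $\mathcal H(F)$ whose eigenvectors tend to $|\pm\rangle$ as $F_j\to f_0$. They are analytic and symmetric in the $F_j$ whenever they are simple.

The only possibly degenerate case is the dark state. There, multiply the amplitude of each configuration $A$ in $|-\rangle$ by $\prod_{j\in A}f_0/F_j$. The resulting vector is annihilated by $\sum_jF_j\hat\sigma_j^-$, so $e_-(F)=0$ exactly. In all cases, uniformly in $t$,

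$$
e^{-it\mathcal H(f(n))}|\pm\rangle=e^{-ite_\pm(f(n))}|\pm\rangle+o(1).
$$

Taylor expansion about $\bar n$ gives

$$
T_K\,e_\pm(f(n))=\phi_\pm+\theta_\pm\sum_j(n_j-\bar n)+Q_\pm(y)+o(1).
\tag{14}
$$

By symmetry and the Hellmann-Feynman theorem, $\theta_\pm=T_K\langle\pm|\sum_j\hat W_j|\pm\rangle/N$. Therefore

$$
|\theta_+-\theta_-|=T_K\Lambda_K/N=\pi .
\tag{15}
$$

The second-order terms converge to fixed quadratic forms $Q_\pm$, because $T_Kv$, $v\bar n$ and $\bar nf''(\bar n)/v$ converge. These forms vanish for $x=0$. By (6), the third derivatives of $e_\pm(f(n))$ are $O(v/\bar n^2)$, so the cubic remainder is $O(1/|\alpha|)$.

Take $\hat\tau_z=|+\rangle\langle+|-|-\rangle\langle-|$. The protocol is as follows.

1. Bring the register to $|+\rangle$ and apply $\exp[i(Q_++Q_-)\hat\tau_z/2]$.
2. Bring it to $(|+\rangle+|-\rangle)/\sqrt2$ and apply $\exp[i(Q_+-Q_-)\hat\tau_z/2]$.
3. Wait a time $T_K$ with all $\delta_j=0$.

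The quadratic phases cancel in both branches. By (14) and (15), the state is then arbitrarily close to

$$
\frac{e^{i\psi_+}|+\rangle|\boldsymbol\beta\rangle+e^{i\psi_-}|-\rangle|-\boldsymbol\beta\rangle}{\sqrt2},
$$

with known phases $\psi_\pm$. A last fast operation maps $(e^{i\psi_+}|+\rangle\pm e^{i\psi_-}|-\rangle)/\sqrt2$ to two basis states $|o_\pm\rangle$ with different internal configurations. This leaves

$$
\tfrac12|o_+\rangle\big(|\boldsymbol\beta\rangle+|-\boldsymbol\beta\rangle\big)+\tfrac12|o_-\rangle\big(|\boldsymbol\beta\rangle-|-\boldsymbol\beta\rangle\big).
\tag{16}
$$

Each outcome heralds an NLMS with probability tending to $1/2$. The error in norm is made as small as desired by choosing $R$ and then the accuracies in A) and B). The duration is $T_K+O(1/\mu)=T_K[1+O(1/|\alpha|)]$, which proves (i).

In one useful case the whole sequence is explicit and needs only a detuning $\delta(t)$ common to all ions. Take the carrier model with $x=0$, an empty cavity and all ions excited, so that $K=N$. The symmetric states are labeled by the photon number $m$. At $F_j=1$ their Hamiltonian is tridiagonal with nonzero couplings, so its levels never cross. A slow ramp from large positive $\delta$ to zero therefore prepares $|+\rangle$.

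Now jump to $\delta=D$, where $D^2/g^2=2N-1+12k$ and $k$ is a large integer. Up to a constant and to second order in $g$, the energies are

$$
-Dm+\frac{g^2}{D}\left[(2N-1)m-3m^2\right].
$$

Holding for a time $\pi D/(6g^2)$ produces, with error $O(g/D)$, the Yurke-Stoler operation [18]

$$
e^{i\pi\hat m^2/2}=e^{i\pi/4}\,\frac{1-i(-1)^{\hat m}}{\sqrt2},
$$

which is a balanced beam splitter for $|\pm\rangle$.

Return to resonance for a time $T_N+O(1/g)$, with the correction chosen to equalize the constant phases of the two branches. This correction displaces the coherent states by only $O(\mu)$. Finally, repeat the beam splitter and reverse the ramp. The result is (16), up to a phase in each term, with all ions in the ground state for $o_+$ and all ions excited for $o_-$.

## IV. SPEED LIMIT STUDY

We now prove (ii). The idea is that the phases of the oscillators cannot leave a cone determined by the operators $\hat W_j$, except through exponentially small tails. We show that the two components of an NLMS do not fit in this cone before $T_K$.

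Let $h(\zeta)$ be the largest eigenvalue of $\sum_j\zeta_j\hat W_j$ in sector $K$. For every sign vector $s\in\{\pm1\}^N$,

$$
h(s)+h(-s)\le\Lambda_K .
\tag{17}
$$

In the carrier model this is an equality, because conjugation by $\hat\sigma_j^z$ reverses $\hat W_j$ alone. In the dispersive model, let $A$ and $A'$ be the groups of ions with positive and negative signs. Then

$$
\sum_js_j\hat W_j=2\chi\bar ff'(\bar n)\,(\hat S_A^+\hat S_A^--\hat S_{A'}^+\hat S_{A'}^-).
$$

The two positive operators in parentheses have norms $l(|A|-l+1)$ and $l'(|A'|-l'+1)$, for some integers $l,l'\le K$. Assume $l\ge l'$ without loss of generality. The second norm is at most $l|A'|$, so their sum is at most $l(N-l+1)\le K(N-K+1)$. This proves (17).

Let $U(n)$ be the register propagator at phonon numbers $n$, and let $P(n)$ be their initial Poisson distribution. The amplitude for finding the motion in $|\boldsymbol\beta\rangle$ is the register operator

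$$
\mathcal A(\theta)=\sum_nP(n)\,e^{i\theta\cdot n}\,U(n).
\tag{18}
$$

Put $d=(\pi N-T\Lambda_K)/2=\frac{\pi N}{2}(1-T/T_K)$. We call $\theta$ *far* if, for every $\xi\in\theta+2\pi\mathbb Z^N$, some sign vector $s$ satisfies

$$
s\cdot\xi-Th(s)\ge d .
\tag{19}
$$

At least one of $\theta$ and $\theta+\pi\mathbf 1$ is far. Indeed, if $\theta$ is not far, some representative $\xi$ violates (19) for all $s$. Any $\xi'\in\theta+\pi\mathbf 1+2\pi\mathbb Z^N$ differs from $\xi$ by at least $\pi$ in every coordinate. Choose $s=\operatorname{sgn}(\xi'-\xi)$ and use the violation for $-s$. Then (17) gives

$$
s\cdot\xi'-Th(s)>\pi N-T[h(s)+h(-s)]-d\ge d .
$$

We claim that for far $\theta$,

$$
\|\mathcal A(\theta)\|\le Ce^{-c\bar nd^2}.
\tag{20}
$$

The proof uses a contour shift of Paley-Wiener type. Both $U$ and $P(z)=\prod_je^{-\bar n}\bar n^{z_j}/\Gamma(z_j+1)$ are entire functions. Let $I$ be the largest interval with half-integer endpoints inside $[\bar n/2,3\bar n/2]$. The terms of (18) outside $I^N$ contribute at most $Ce^{-c\bar n}$.

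Write $z=r+i\zeta$, with $r\in I^N$ and $|\zeta_j|\le u\le\bar n/2$. The controls are Hermitian, so they do not affect the growth of the norm. By (6),

$$
\frac{\mathcal H(f(z))-\mathcal H(f(z))^\dagger}{2i}
=\sum_j\zeta_j\hat W_j+O\!\left(\frac{vu\,(|r-\bar n\mathbf 1|+u)}{\bar n}\right).
$$

Since $Tv$ is bounded, Gronwall's inequality gives

$$
\|U(z)\|\le\exp\!\left[Th(\zeta)+Cu(|r-\bar n\mathbf 1|+u)/\bar n\right].
$$

Stirling's inequality gives $P(r)\le C\bar n^{-N/2}e^{-|r-\bar n\mathbf 1|^2/4\bar n}$. For each coordinate, the product formula for the Gamma function gives

$$
\left|\frac{\Gamma(r_j+1)}{\Gamma(r_j+1+i\zeta_j)}\right|^2=\prod_{l\ge1}\left[1+\frac{\zeta_j^2}{(r_j+l)^2}\right]\le e^{\zeta_j^2/r_j}.
$$

Combining these estimates and completing the square,

$$
\|P(z)U(z)\|\le C\bar n^{-N/2}\exp\!\left[-\frac{|r-\bar n\mathbf 1|^2}{8\bar n}+\frac{Cu^2}{\bar n}+Th(\zeta)\right].
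\tag{21}
$$

Let $B$ be a constant with $T_K\sum_j\|\hat W_j\|\le B$, so that $Th(\zeta)\le Bu$. We restrict $u$ to $1\le u\le c_0\bar n$. For small enough $c_0$, the right side of (21) is at most $Ce^{-c\bar n}$ whenever some $r_j$ is an endpoint of $I$. This remains true after multiplication by $e^{(B+\pi N)u}$.

Take $\theta_j\in[0,2\pi)$. By the residue theorem, the sum over $n_j\in I$ equals an integral around the rectangle $I+i[-u,u]$, with kernel $e^{i\theta_jz_j}/(e^{2\pi iz_j}-1)$. The kernel has modulus at most $2$ on the whole contour. Hence every term involving a vertical side is $O(e^{-c\bar n})$. On the horizontal sides we expand the kernel in a geometric series and obtain

$$
\mathcal A(\theta)=\sum_{\xi\in\theta+2\pi\mathbb Z^N}\mathcal I(\xi,\operatorname{sgn}\xi)+O(e^{-c\bar n}),\qquad
\mathcal I(\xi,s)=\int_{I^N+ius}P(z)U(z)e^{i\xi\cdot z}\,d^Nz ,
\tag{22}
$$

where $\operatorname{sgn}0=1$. Integrating (21) gives

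$$
\|\mathcal I(\xi,s)\|\le C\exp\!\left\{-u\,[s\cdot\xi-Th(s)]+Cu^2/\bar n\right\}.
\tag{23}
$$

For the terms with $\sum_j|\xi_j|\ge B+\pi N$, the bracket in (23) is at least $\sum_j|\xi_j|-B\ge d$. Since $u\ge1$, these terms sum to at most $Ce^{-ud+Cu^2/\bar n}$.

Only a bounded number of terms remain. In each of them we use Cauchy's theorem, one coordinate at a time, to move the contour to a sign vector satisfying (19). On the connecting pieces some $r_j$ is an endpoint of $I$, and $|e^{i\xi\cdot z}|\le e^{(B+\pi N)u}$. These pieces therefore contribute $O(e^{-c\bar n})$, and

$$
\|\mathcal A(\theta)\|\le Ce^{-ud+Cu^2/\bar n}+Ce^{-c\bar n}.
$$

The choice $u=c_1d\bar n$, with $c_1$ small, proves (20). If this choice gives $u<1$, then $\bar nd^2$ is bounded and (20) follows from $\|\mathcal A\|\le1$.

Finally, take a pure initial register state and project the final state on the outcome $o$. Its component along the far one of $|\pm\boldsymbol\beta\rangle$ has norm $a\le\min(1,Ce^{-c\bar nd^2})$. Its component along the other has norm at most $\sqrt{p_o}$. Including the normalization of (3),

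$$
p_o\mathcal F_o\le\frac{(\sqrt{p_o}+a)^2}{2(1-e^{-2N\bar n})},
\tag{24}
$$

which implies (10). For a fixed target, (10) is linear in the initial state, so it also holds for mixed states. This proves (ii).

The proof used only that the controls are Hermitian, conserve $K$ and do not act on the motion. It therefore also covers auxiliary systems, intermediate measurements that conserve $K$, and feedback.

For comparison, the pairwise argument of Refs. [12,13] gives $T\ge\pi/[\text{spread of }\hat W_1]$. For $K=1$ this spread is $2gv$ in the carrier model and $2\sqrt N\chi|\bar f|v$ in the dispersive model. In both cases the pairwise bound falls short of (9) by a factor $\sqrt N$.

We now examine three initial preparations.

**A) Dispersive interaction with an empty cavity.** For $x=0$ we have $\bar f\to1$ and $v/\eta^2\to1$. To leading order,

$$
T_K=\frac{N}{K(N-K+1)}\,t_I .
\tag{25}
$$

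Thus the time found in Ref. [4] is optimal for two ions in this model, and a single excitation entangles any number of ions in that same time. For even $N$, a product state with half of the ions excited gives

$$
T_{N/2}=\frac{4\,t_I}{N+2}.
\tag{26}
$$

For this $K$, the proof of (17) holds on the whole internal space, since $l(N-l+1)$ is largest at $l=N/2$. Arbitrary internal-state pulses that leave the motion untouched therefore cannot improve on (26). For $x>0$, the times (25) and (26) are divided by $|2J_0(x)J_1(x)/x|$.

**B) Carrier interaction with an empty cavity.** One excited ion gives $E_1=\sqrt N$ and $T_1=\pi\sqrt N/(2gv)$. Exciting all the ions reverses this dependence on $N$. For $N=K=2$, (8) gives $E_2=\sqrt6$, so at $x=0$ the protocol is faster than that of Ref. [4] by a factor $\sqrt6\,\Delta/(2g)$.

For large $N=K$, the entries (8) peak near $l=N/3$ at the value $2N^{3/2}/(3\sqrt3)$, to leading order. Twice the largest entry is an upper bound on $E_N$. A trial vector that is constant over $\sqrt N$ sites around the peak attains this bound asymptotically. Hence

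$$
T_N\simeq\frac{3\sqrt3\,\pi}{8\,gv\sqrt N}.
\tag{27}
$$

**C) Carrier interaction with an arbitrary field.** Let the ions start in a definite internal configuration and the field in any fixed state, pure or mixed. Denote by $q_K$ the resulting distribution of $K$. Allow a time $\tau/(gv)$, with $\tau$ different from all the values $\pi N/(2E_K)$. Let $K_0$ be the smallest $K$ with $E_K>\pi N/(2\tau)$. Then the largest success probability compatible with fidelity tending to one is

$$
p_{\rm opt}=\sum_{K\ge K_0}q_K .
\tag{28}
$$

To attain it, discard a tail of the distribution of arbitrarily small weight and treat the remaining sectors together, as allowed in Section III. Each sector contains a single initial vector. Use a waiting time $T_{K_0}$. In each sector with $K>K_0$, interchange $|+\rangle$ and $|-\rangle$ at time $(T_{K_0}+T_K)/2$. Since $e_-=-e_+$, the net waiting time in that sector is $T_K$.

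All these sectors then produce the same $|\pm\boldsymbol\beta\rangle$, with rotation angles $\pm\pi/2$. Let $o_+$ and $o_-$ be the configurations in which only ion 1 or only ion 2 is excited. In the sectors with $1\le K<K_0$, keep the register in $|+\rangle$ and finally map it to the configuration with all ions in the ground state. That outcome, which also occurs for $K=0$, signals failure.

Conversely, consider any set of accepted outcomes with fidelity at least $1-\varepsilon$. The accepted state is a mixture of contributions from the sectors. Let $p_<$ be the accepted probability coming from $K<K_0$. By (10), these sectors contribute an infidelity of at least $p_</2-o(1)$; for $K=0$ this is immediate, since the motion does not evolve. Thus $p_<\le2\varepsilon+o(1)$, which proves (28).

If all ions start excited, then $K\ge N$, and any time above the threshold $T_N$ suffices for every field state. For a thermal field of mean photon number $\bar m>0$, (28) becomes $[\bar m/(1+\bar m)]^{\max(K_0-N,\,0)}$. Thermal photons therefore never lengthen the threshold, and they make shorter times accessible with finite probability.

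## V. CONCLUSION

We have found the minimum time in which a cavity field can generate an $N$-ion motional NLMS from coherent states through couplings that conserve phonon numbers. The time (9) is attained with fidelity and probability arbitrarily close to one, both inside and outside the Lamb-Dicke regime. Postselection cannot shorten it except with exponentially small probability. With suitable product states of the internal levels, the minimum time falls as $1/N$ in the dispersive model and as $1/\sqrt N$ in the carrier model. In the latter we also obtained the optimal success probability for any initial field.

These results concern the lossless Hamiltonians (1) and (2). Schemes that drive motional sidebands with external lasers are not subject to the bound. The limit (4) is taken at fixed $N$, and we have not estimated how the constant in the correction $C_\varepsilon/|\alpha|$ grows with the size of the cluster. The carrier protocol also populates the cavity, whereas the dispersive one keeps it empty. Which of the two is preferable in an experiment will depend on the loss rates.
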